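\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[textwidth=145mm,textheight=215mm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sZ}{\mathcal{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{principle}{Principle}
\numberwithin{equation}{section}

\begin{document}

\title[Homotopically and isotopically trivial automorphisms]{On homotopically and isotopically trivial automorphisms of projective manifolds}
\author{Claude}
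\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese and Liu asked whether the isotopically trivial automorphisms have uniformly bounded index among the homotopically trivial ones. We prove that, on complex projective manifolds of dimension $n$, this index is bounded if and only if $n\le 2$. For every large prime $p$ we construct a projective threefold with an automorphism of order $p$ which is homotopic, but not isotopic, to the identity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The automorphism group of a compact connected K\"ahler manifold $X$ contains the chain of normal subgroups
\[
\Aut_0(X)\subset\Aut_*(X)\subset\Aut_\sharp(X)\subset\Aut_\ZZ(X)\subset\Aut_\QQ(X).
\]
The first is the identity component. The other four consist of the automorphisms which are, respectively, $C^\infty$-isotopic to the identity, homotopic to the identity, trivial on $H^*(X,\ZZ)$, and trivial on $H^*(X,\QQ)$. All indices in the chain are finite, by Lieberman \cite{Li78} and Fujiki \cite{Fu78}. For curves the five groups coincide.

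The main theorem of Catanese and Liu \cite{CL21} says that $[\Aut_\QQ:\Aut_\ZZ]$, $[\Aut_\ZZ:\Aut_*]$ and $[\Aut_*:\Aut_0]$ are unbounded on projective surfaces. They asked whether the remaining index $[\Aut_\sharp:\Aut_*]$ is uniformly bounded \cite[Question~1]{CL21}. The problem of finding any $X$ with $\Aut_\sharp(X)\ne\Aut_*(X)$ is raised in \cite{CFGLS}, where the two groups are shown to agree for minimal surfaces with $\kappa=1$ and $\chi(\mathcal O)=0$. The later papers \cite{CLS,CF26,CS26} study the larger groups $\Aut_\ZZ$ and $\Aut_\QQ$. To our knowledge, both problems have remained open. We solve the second, and answer the first for projective manifolds of every dimension.

\medskip
\noindent\textbf{Main Theorem.} \emph{The index $[\Aut_\sharp(X):\Aut_*(X)]$ is bounded on the smooth projective varieties $X$ of dimension $n$ if and only if $n\le 2$. All four indices
\[
[\Aut_\QQ:\Aut_\ZZ],\quad[\Aut_\ZZ:\Aut_\sharp],\quad[\Aut_\sharp:\Aut_*],\quad[\Aut_*:\Aut_0]
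\]
are unbounded in each dimension $n\ge3$. In dimension $2$ exactly one of them, the third, is bounded.}
\medskip

The unboundedness comes from the following examples.

\medskip
\noindent\textbf{Theorem \ref{thm:three}.} \emph{For every sufficiently large prime $p$ there is a smooth projective threefold $X$ with an automorphism $\sigma$ of order $p$ which is homotopic to the identity, but not isotopic to it, even through homeomorphisms. The same holds for $\sigma\times\id$ on $X\times Y$, where $Y$ is any product of curves of genus $2$.}
\medskip

The threefold is obtained from a fixed $\PP^1$-bundle over an Enriques surface by blowing up a point and then a rational curve. For surfaces we prove the following.

\medskip
\noindent\textbf{Theorem \ref{thm:surf}.} \emph{Let $X$ be a smooth projective surface.}
\begin{itemize}
\item[(i)] \emph{If $\kappa(X)\le0$, then $\Aut_\sharp(X)=\Aut_*(X)$.}
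\item[(ii)] \emph{If $\kappa(X)=1$, then $[\Aut_\sharp(X):\Aut_0(X)]\le3$, and this index is $1$ unless $\pi_1(X)$ is a finite cyclic group (possibly trivial).}
\end{itemize}
\medskip

Part (i) is proved in \cite{CL21} for rational surfaces, for $\PP^1$-bundles over curves of genus at least $2$, and for $\kappa=0$. For surfaces of general type, Cai \cite{Cai04} showed that even $|\Aut_\QQ(X)|$ has an absolute bound.

The proof of Theorem~\ref{thm:three} adapts several ideas from topology. An isotopy of $\sigma$ would produce a bundle over $S^2$ with fibre $X$, and we exclude this bundle by Dold's fibrewise Lefschetz formula \cite{Do74}. Such traces are known obstructions to turning a fibration into a bundle of manifolds \cite{DWW03,NS26}, and they are related to the second obstruction of Hatcher and Wagoner \cite{HW73}. Characteristic numbers of $8$-manifolds were applied to mapping classes of K\"ahler threefolds by Kreck and Su \cite{KS21}. We construct the homotopy by cancelling a count of double points of the kind introduced by Dax \cite{Da72}. The cancellation uses a loop of self-homotopy equivalences of the Enriques surface.

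We do not determine the best constant in dimension $2$. For surfaces not of general type it is $1$, $2$ or $3$, and we leave the following open.

\medskip
\noindent\textbf{Question.} Is there a projective surface with $\Aut_\sharp(X)\neq\Aut_*(X)$?

\section{Some general principles}

We write $I=[0,1]$. A \emph{pseudo-isotopy from $\id$ to $\sigma$} on a manifold $V$ is a diffeomorphism of $V\times I$ which is the identity near $V\times0$ and is $\sigma\times\id$ near $V\times1$.

\begin{principle}\label{pr:lift}
\emph{(a)} An element of $\Aut_\sharp(X)$ lifts to every covering of $X$, to an automorphism which is homotopic to the identity and commutes with the deck transformations.

\emph{(b)} On a surface, an element of $\Aut_\ZZ(X)$ preserves every irreducible curve of negative self-intersection. It descends through the contraction of any $(-1)$-curve to an element of $\Aut_\ZZ$ which fixes the image point.
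\end{principle}

For (a), lift the homotopy. Part (b) is \cite[Principles 1 and 5]{CL21}.

Let $M$ be a circle with a disc attached by a map of degree $p$. Let $T$ be obtained from $M$ by attaching a second disc to the circle with degree $1$. Then $T\simeq S^2$, and $H^2(T,\ZZ)=\ZZ$ maps onto $H^2(M,\ZZ)=\ZZ/p$.

\begin{principle}\label{pr:bundle}
Let $\sigma$ be a homeomorphism of $V$ of order $p$ which is isotopic to the identity. Then the flat bundle over $M$ with fibre $V$ and monodromy $\sigma$ extends to a fibre bundle over $T$.
\end{principle}

\begin{proof}
The isotopy trivializes the bundle over the circle.
\end{proof}

Put $A=H^*(S^2,\QQ)=\QQ[h]/(h^2)$.

\begin{principle}[cf.\ \cite{Do74}]\label{pr:trace}
Let $\sV\to S^2$ be a fibre bundle whose fibre $V$ is a closed oriented manifold of even dimension. Suppose that $H^*(\sV,\QQ)\to H^*(V,\QQ)$ is onto, so that $H^*(\sV,\QQ)$ is free over $A$. If $g$ is a fibrewise self-map without fixed points and $x\in H^2(\sV,\QQ)$, then the $A$-linear map $a\mapsto x\cdot g^*a$ has supertrace $0$.
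\end{principle}

\begin{proof}
The diagonal of $\sV\times_{S^2}\sV$ has class $\sum\pm\, a^i\otimes a_i$, where $(a_i)$ and $(a^i)$ are $A$-bases which are dual for integration along the fibre. The map $(\id,g)$ misses the diagonal, so $\sum\pm\,a^i\cdot g^*a_i=0$. Multiply by $x$ and integrate along the fibre.
\end{proof}

\begin{principle}\label{pr:sections}
Consider a section of a $\PP^1$-bundle over $\PP^1$, along which the vertical tangent bundle has degree $d\ne0$. The fundamental group of the space of continuous sections, based at this section, has order $|d|$.
\end{principle}

\begin{proof}
Topologically the section is $\PP(L_1)\subset\PP(L_1\oplus L_2)$, where the degrees satisfy $d_2-d_1=d$. The unitary gauge group $\mathcal G$ acts transitively on its component, with connected stabilizer $\Map(S^2,U(1)^2)$. A loop in $\mathcal G$ defines a bundle on $S^2\times S^2$, and $(c_1,c_2)$ identifies $\pi_1(\mathcal G)$ with $\ZZ^2$. The stabilizer contributes the elements $(a+b,\,ad_2+bd_1)$ with $a,b\in\ZZ$. They form a subgroup of index $|d|$.
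\end{proof}

\begin{principle}\label{pr:blowup}
Let $\sigma$ be an automorphism of a compact complex threefold $V$ which preserves a curve $Z\cong\PP^1$. Suppose that there are a pseudo-isotopy $\Psi$ from $\id$ to $\sigma$ and rotations $r_\theta$ of $Z$ with $\Psi(z,\theta)=(r_\theta z,\theta)$ on $Z\times I$. Then $\sigma^{24}\in\Aut_\sharp(\Bl_ZV)$.
\end{principle}

\begin{proof}
Let $\hat V$ be the real oriented blow-up of $V$ along $Z$. Its boundary is the sphere bundle $S(N)$ of the normal bundle, and collapsing the Hopf circles of $S(N)$ gives $\Bl_ZV$. Lift $\Psi$ to $\hat V\times I$ and project to $\hat V$. This gives a homotopy $H_\theta$ from $\id$ to $\sigma$, which on $S(N)$ is a path of real linear bundle maps covering $r_\theta$.

The complex gauge group of $N$ is connected. So this path can be written as $\beta_\theta\gamma_\theta$, where $\beta_\theta$ is complex linear, $\beta_0=\id$, and $\gamma$ is a loop at the identity of the real gauge group $\mathcal G_\RR$. Evaluation at a point gives an exact sequence
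\[
\pi_3(SO(4))\to\pi_1(\mathcal G_\RR)\to\pi_1(SO(4))=\ZZ/2 .
\]
Moreover $\pi_3(\Map(S^3,S^3),\id)=\pi_3(SU(2))\oplus\pi_6(S^3)$, and $\pi_6(S^3)=\ZZ/12$. Hence $\gamma^{24}$ is homotopic, as a loop of self-maps of $S(N)$, to a loop of complex linear maps.

On the boundary, $H_\theta^{24}$ is homotopic with fixed ends to $\beta_\theta^{24}\gamma_\theta^{24}$. By the homotopy extension property there is therefore a homotopy from $\id$ to $\sigma^{24}$ on $\hat V$ which is complex linear on $S(N)$. It descends to $\Bl_ZV$.
\end{proof}

\section{Unbounded $[\Aut_\sharp(X):\Aut_*(X)]$}

\begin{thm}\label{thm:three}
For every sufficiently large prime $p$ there is a smooth projective threefold $X$ with an automorphism $\sigma$ of order $p$ which is homotopic to the identity, but not isotopic to it, even through homeomorphisms. The same holds for $\sigma\times\id$ on $X\times Y$, where $Y$ is any product of curves of genus $2$.
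\end{thm}

We first construct $X$. The theorem is then the conjunction of Propositions~\ref{prop:noniso} and~\ref{prop:homot}.

\subsection{The threefolds}

Fix an Enriques surface $S$ with an elliptic fibration which has a double fibre $2C$, where $C$ is a rational curve with one node. One obtains $S$ from a rational elliptic surface by logarithmic transformations of order $2$ at a nodal fibre and at a smooth fibre; see \cite[Chapter I]{FM94} and \cite[Chapter VIII]{BHPV}. The class of $C$ is primitive and isotropic in the even unimodular lattice $\mathrm{Num}(S)$. So there is a line bundle $L$ with
\[
L\cdot C=1,\qquad L^2=0 .
\]
Let $\pi\colon W\to S$ be the $\PP^1$-bundle which compactifies the total space of $L$, with sections $\Sigma_0$ and $\Sigma_\infty$. The class $\xi=c_1(T_{W/S})=\Sigma_0+\Sigma_\infty$ satisfies $\xi^2=L^2=0$.

Throughout this section a tilde denotes the double cover induced by the K3 cover $\tilde S\to S$, and $g$ denotes the deck involution. We omit pull-backs from the notation and use Poincar\'e duality freely. Put $\Lambda=H^2(\tilde S,\QQ)$. As $g$ has no fixed points, its trace on $\Lambda$ is $-2$.

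Since $K_S|_C$ is nontrivial, the preimage of $C$ in $\tilde S$ consists of two smooth rational curves $c$ and $c'=gc$, meeting transversally in two points. With $F=c+c'$ we have
\begin{equation}\label{eq:numbers}
c\cdot c=-2,\qquad c\cdot c'=2,\qquad F\cdot c=0,\qquad L\cdot c=1 .
\end{equation}

Let $\nu\colon\PP^1\to C$ be the normalization, with a coordinate $t$ for which $0$ and $\infty$ map to the node. Let $w$ be a fibre coordinate of $\nu^*L\cong\mathcal O(1)$ over $\{t\ne\infty\}$. For a prime $p\ge5$ put $f(\tau)=\tau^p$, and define
\[
j\colon\PP^1\to W,\qquad j(\tau)=(t,w)=(\tau^p,\tau^{p+1}).
\]
Near $t=\infty$ a fibre coordinate is $w/t$, which equals $\tau$ along $j$. Hence $j(\infty)\in\Sigma_\infty$, while $P=j(0)\in\Sigma_0$. The map $j$ is injective, and it is an immersion away from $0$. Its image $Z_0$ satisfies $\xi\cdot Z_0=p+2$.

Near $P$ there are coordinates $(t,t',w)$, linear in the fibre variable $w$, with $j(\tau)=(\tau^p,0,\tau^{p+1})$. So the strict transform $Z$ of $Z_0$ in $\Bl_PW$ is a smooth rational curve. We define
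\[
X=\Bl_Z\Bl_PW .
\]
Let $\sigma$ be multiplication by $e^{2\pi i/p}$ on $L$. Then $\sigma j(\tau)=j(e^{2\pi i/p}\tau)$, so $\sigma$ acts on $X$, with order $p$.

We need one relation in the cohomology of $\tilde X$, which is concentrated in even degrees. Write $Z_0$ also for the lift lying over $c$. Let $E_1,E_2$ be the exceptional classes of the point and of the curve over this lift, and let $E_1',E_2'$ be their images under $g$. Let $\ell_1$ be the class of a general line in $E_1$, and $\ell_2$ that of a fibre of $E_2$. The normal bundle of $Z$ has degree $(\xi-2E_1)\cdot Z-2=-p$. Therefore
\[
E_1^2=-\ell_1,\qquad E_1E_2=p\ell_2,\qquad E_2^2=-[Z_0]+p\ell_1-p\ell_2,\qquad E_iE_j'=0,
\]
and in particular
\begin{equation}\label{eq:Z0}
[Z_0]=-(pE_1^2+E_1E_2+E_2^2).
\end{equation}

\subsection{The automorphism is not isotopic to the identity}

\begin{lem}\label{lem:algebra}
Let $R$ be a graded commutative $A$-algebra which is free over $A$, with $R/hR=H:=H^*(\tilde X,\QQ)$. Suppose that $g$ lifts to an involution of the graded $A$-algebra $R$, and that $a\mapsto x\cdot g(a)$ has trace $0$ for every $x\in R^2$. Then $F\xi^3=0$ in $R$, for any lifts of $F$ and $\xi$.
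\end{lem}

\begin{proof}
Since $\xi^2=0$ in $H$, the product $F\xi^3$ does not depend on the lifts. Write $\langle\ \rangle$ for integration on $H^6$, and define $\int\colon R^8\to\QQ$ by $\int ha=\langle a\rangle$. We shall repeatedly use the following consequence of $h^2=0$:
\begin{equation}\label{eq:rule}
\text{if $a,b\in R$ both vanish in $H$, then $ab=0$.}
\end{equation}
Put $\eta=\xi/2$ and $m=(p+2)/2$. Choose a $g$-equivariant linear lift to $R^2$ of
\[
H^2=\Lambda\oplus\QQ\eta\oplus\mathcal E,\qquad\mathcal E=\QQ E_1\oplus\QQ E_2\oplus\QQ E_1'\oplus\QQ E_2',
\]
and keep the same names for the lifts. For $y,y'\in\Lambda$, the symbol $y\cdot y'$ denotes the intersection number on $\tilde S$.

\emph{Step 1: normalizations.} Every product of four elements of $\Lambda$ vanishes in $R$. Indeed, take an orthogonal basis $(y_i)$. By \eqref{eq:rule}, all monomials vanish except possibly $y_i^3y_j$ and $y_i^4$. These vanish too, by \eqref{eq:rule} applied to $(y_i^2-ay_k^2)\,y_iy_j$ and to $(y_i^2-ay_k^2)^2$. Here $k\neq i,j$, and $a$ is chosen so that $y_i^2=ay_k^2$ in $H$.

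Next, $\int yy'\eta^2$ vanishes when $y\cdot y'=0$, so it is a constant multiple of $y\cdot y'$. After adding a multiple of $h$ to $\eta$, we may assume that $\int yy'\eta^2=0$ for all $y,y'$.

The class of a fibre of $\pi$ has a lift $y_0^2/(y_0\cdot y_0)$ with $y_0\in\Lambda$ invariant. After adding a uniquely determined element of $h\Lambda$, we get an invariant lift $\ell$ with $\int\ell y\eta=0$ for all $y\in\Lambda$. It also satisfies $\int\ell yy'=\int\ell\eta^2=\int\ell^2=0$. Finally, put
\[
\mu(y,y',y'')=\int yy'y''\eta .
\]

\emph{Step 2: the trace.} Let $(x_i)$ be a basis of $H^2$, lifted as above. Let $x^i\in R^4$ lift the dual basis of $H^4$. Put $\hat x^i=x^i-\frac h2\sum_j(\int x^ix^j)\,x_j$, and let $o\in R^6$ be the lift of the point class with $\int ox_i=0$ for all $i$. Consider the $A$-linear map $R\to A$ of degree $-6$ with $o\mapsto1$. For the pairing which it defines, the bases $(1,x_i,\hat x^i,o)$ and $(o,\hat x^i,x_i,1)$ are dual. So the trace of $a\mapsto F\,g(a)$ is $h$ times
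\begin{equation}\label{eq:tr}
2\sum_i\int F\,g(x_i)\,x^i-\sum_{i,j}\langle F\,g(x_i)\,x_j\rangle\int x^ix^j .
\end{equation}

Take for $(x_i)$ a basis $(y_i)$ of $\Lambda$, the class $\eta$, and the four exceptional classes. As the corresponding $x^i$ we can take $\eta y^i$, where $(y^i)$ is the dual basis of $\Lambda$, then $\ell$, and then combinations of $E_1^2,E_1E_2$, respectively of $E_1'^2,E_1'E_2'$.

In $H$ we have $F\mathcal E=0$ and $E_iE_j'=0$. By \eqref{eq:rule}, the exceptional classes contribute nothing to \eqref{eq:tr}. The term of $\eta$ in the first sum vanishes because $\int F\eta\ell=0$. The second sum involves only the numbers $\int\eta y^i\ell=0$. Since $F=c+gc$, our hypothesis gives
\begin{equation}\label{eq:tr0}
\sum_i\mu(c,gy_i,y^i)=0 .
\end{equation}

\emph{Step 3: the curve.} Define $\sZ=-(pE_1^2+E_1E_2+E_2^2)\in R^4$. By \eqref{eq:Z0} it lifts $[Z_0]=pc\eta+m\ell$. So we can write
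\[
\sZ=pc\eta+m\ell+h(pk\eta+v+\epsilon),\qquad k\in\QQ,\ v\in\Lambda,\ \epsilon\in\mathcal E .
\]
Suppose that $a,b\in\Lambda\oplus\QQ\eta$ have degree $0$ on $Z_0$. Then $aE_i=bE_i=0$ in $H$, so $\int\sZ ab=0$ by \eqref{eq:rule}. Hence there is a linear form $z$ on $\Lambda\oplus\QQ\eta$ such that, for all $a,b$ in this space,
\[
\int\sZ ab=z(a)\,(b\cdot Z_0)+z(b)\,(a\cdot Z_0).
\]
For $(a,b)=(y,y')$, $(y,\eta)$ and $(\eta,\eta)$, Step 1 turns this into
\begin{align}
\mu(c,y,y')+k\,(y\cdot y')&=z(y)(c\cdot y')+z(y')(c\cdot y),\label{eq:1}\\
v\cdot y&=m\,z(y)+p\,z(\eta)(c\cdot y),\label{eq:2}\\
p\textstyle\int c\eta^3&=2m\,z(\eta).\label{eq:3}
\end{align}
Since $E_iE_j'=0$ in $H$, rule \eqref{eq:rule} also gives $0=\int\sZ\,g(\sZ)=2p\,(mk+v\cdot c')$. By \eqref{eq:2} and \eqref{eq:numbers}, this says that
\begin{equation}\label{eq:4}
m\,(k+z(c'))+2p\,z(\eta)=0 .
\end{equation}

\emph{Step 4: conclusion.} Insert \eqref{eq:1} in \eqref{eq:tr0}. As $g$ has trace $-2$ on $\Lambda$, we get $k+z(c')=0$. Then $z(\eta)=0$ by \eqref{eq:4}, and $\int c\eta^3=0$ by \eqref{eq:3}. Applying $g$ and adding, we obtain $F\xi^3=0$.
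\end{proof}

\begin{prop}\label{prop:noniso}
Let $Y$ be a point or a product of curves of genus $2$. Then $\sigma\times\id$ is not isotopic to the identity through homeomorphisms of $V=X\times Y$.
\end{prop}

\begin{proof}
Suppose that it is, and let $\sV\to T\simeq S^2$ be the bundle of Principle~\ref{pr:bundle}. The image of $\pi_2(T)$ in $\pi_1(V)=\ZZ/2\times\pi_1(Y)$ is central, so it lies in $\ZZ/2$. As $Y$ is aspherical, the projection extends to a map $\sV\to Y$.

The Wang differential is a derivation of degree $-1$ of $H^*(V,\QQ)$, and it vanishes on $H^1(V)=H^1(Y)$. By Blanchard's theorem \cite{Bl56}, such a derivation of the cohomology of a compact K\"ahler manifold is zero. Since $H^1(V,\ZZ)$ is torsion free, $C$ and $\xi$ lift to integral classes on $\sV$. Let $o_Y$ be the point class of $Y$, and let
\[
\delta\in H^2(T,\ZZ)=\ZZ
\]
be the integral of $C\xi^3o_Y$ along the fibre.

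We compute $\delta$ modulo $p$ by restricting to $M$. There the map to $Y$ is homotopic to the projection, because both induce the same map on $\pi_1$. Two lifts of $C$, or of $\xi$, differ by an element of $H^2(M,\ZZ)$. This does not affect the integral, because $\xi^2=0$ on $X$. So we may use the class $C$ pulled back from $S$, and the first Chern class $\xi$ of the vertical tangent bundle of the $\PP^1$-bundle over $M\times S$. Then $\xi^2=(L+\bar h)^2$ for a generator $\bar h$ of $H^2(M,\ZZ)$, and the integral is
\[
2\int_SC(L+\bar h)^2=4\bar h\neq0 .
\]
Hence $\delta\ne0$.

Pull $\sV$ back by a map $S^2\to T$ of degree $2$. The new total space has fundamental group $\pi_1(V)$. So it has a double cover $\tilde\sV\to S^2$ with fibre $\tilde X\times Y$, on which $g$ acts fibrewise and freely. Blanchard's theorem applies again. It shows that $H^*(\tilde\sV,\QQ)$ is free over $A\otimes H^*(Y,\QQ)$, on lifts of a basis of $H^*(\tilde X,\QQ)$.

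Let $R$ be the quotient of $H^*(\tilde\sV,\QQ)$ by the ideal generated by $H^{>0}(Y)$. Filtering by the degree in $H^*(Y)$, we see that the supertrace in Principle~\ref{pr:trace} is $\chi_{\rm top}(Y)\neq0$ times the corresponding trace on $R$. Thus Lemma~\ref{lem:algebra} applies and gives $\int F\xi^3=0$. But $F$ is the pull-back of $C$, so $\int F\xi^3=4\delta\ne0$. This is a contradiction.
\end{proof}

\subsection{The automorphism is homotopic to the identity}

\begin{prop}\label{prop:homot}
If $p$ is sufficiently large, then $\sigma\in\Aut_\sharp(X)$.
\end{prop}

The obvious isotopy from $\id$ to $\sigma$ on $W$ moves $Z_0$. We shall correct a multiple of it by a pseudo-isotopy, so that Principle~\ref{pr:blowup} applies.

Let $a\colon\PP^1\to V$ be a map to a manifold. A \emph{track} of $a$ is a map $\mathbf u\colon\PP^1\times I\to V\times I$ which equals $a\times\id$ near both ends. A \emph{filling} of $\mathbf u$ is a map $J\colon\PP^1\times I^2\to V\times I^2$ which is $\mathbf u$ over the side $I\times0$, and is $a\times\id$ over the other three sides. A filling exists exactly when the loop in $\Map(\PP^1,V)$ defined by $\mathbf u$ is null-homotopic.

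A \emph{triple of weight $k$} is a triple $(\Psi,\alpha,J)$ of the following kind: $\Psi$ is a pseudo-isotopy from $\id$ to $\sigma^k$ on $W$; the function $\alpha\colon I\to\RR$ is smooth, equal to $0$ near $0$ and to $k$ near $1$; and $J$ is a filling of the track
\[
\mathbf u(\tau,\theta)=\Psi^{-1}\bigl(j(e^{2\pi i\alpha(\theta)/p}\tau),\theta\bigr)
\]
of $j$. This track is injective, so the two lifts of $J$ to the $8$-manifold $\tilde W\times I^2$ have disjoint boundaries. We denote their intersection number by $\lambda(J)\in\ZZ$.

An isotopy of $\Psi$ moves $\mathbf u$ through injective tracks, so it carries $J$ along without changing $\lambda$. Triples of weights $k_1,k_2$ can be juxtaposed in the variable $\theta$, using $\Psi_1$ followed by $\sigma^{k_1}\Psi_2$. Both the weight and $\lambda$ are additive. A triple of weight $0$ can be reversed, and this changes the sign of $\lambda$.

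\begin{lem}\label{lem:crit}
If there is a triple of weight $k$ with $\lambda=0$, then $\sigma^{48k}\in\Aut_\sharp(X)$.
\end{lem}

\begin{proof}
We first straighten the triple near $P$. The restriction of $J$ to $\tau=0$ gives a homotopy from the arc $\Psi^{-1}(P\times I)$ to $P\times I$. In the $7$-manifold $W\times I$, general position makes this an isotopy, which extends to an ambient isotopy. So we may assume that $\Psi$ fixes $P\times I$ pointwise, and that $J=j\times\id$ for $\tau=0$.

Now juxtapose two copies of the triple, keeping the notation. The weight becomes $2k$. Since $\pi_1(SO(6))=\ZZ/2$, the normal derivative of $\Psi$ along $P\times I$ is now homotopic with fixed ends to the path
\[
A_\theta(t,t',w)=\bigl(e^{2\pi i\alpha(\theta)}t,\ t',\ e^{2\pi i\alpha(\theta)(p+1)/p}w\bigr).
\]
By uniqueness of tubular neighbourhoods, we may assume that $\Psi(x,\theta)=(A_\theta x,\theta)$ for $x$ near a small closed round ball $\BB$ about $P$. We have $A_\theta j(\tau)=j(e^{2\pi i\alpha(\theta)/p}\tau)$, so $\mathbf u=j\times\id$ on $j^{-1}(\BB)\times I$.

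Put $U=W\setminus\operatorname{int}\BB$, and let $D$ be the closed disc $j^{-1}(U)$. The disc $j^{-1}(\BB)$ contracts to $0$, and the pair $(W,U)$ is $5$-connected. So we can deform $J$, relative to the boundary, until it is $j\times\id$ on $j^{-1}(\BB)\times I^2$ and maps $D\times I^2$ into $U\times I^2$.

We obtain a map of a $4$-ball into an $8$-manifold with fundamental group $\{1,g\}$, which is a smooth embedding on the boundary. Make it a generic immersion. Its self-intersection invariant is an element $\mu_1+\mu_gg$ of $\ZZ[\{1,g\}]$, and $2\mu_g=\lambda(J)=0$. We can make $\mu_1=0$ by adding local double points. The Whitney trick \cite[Theorem 5.2]{Wa99} then gives an embedding with the same boundary.

This embedding is a concordance, fixed on the boundary, between the embeddings $\mathbf u$ and $j\times\id$ of $D\times I$ in $U\times I$. By Hudson's theorem \cite{Hu70}, such embeddings are ambient isotopic relative to the boundary when the codimension is at least $3$. Here it is $4$. So there is a diffeomorphism $\Omega$ of $U\times I$, equal to the identity near the boundary, with $\Omega\circ(j\times\id)=\mathbf u$.

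Extend $\Omega$ by the identity. The pseudo-isotopy $\Psi\Omega$ is complex linear near $P\times I$, so it lifts to $\Bl_PW$. On $Z\times I$ it acts by a path of rotations. Principle~\ref{pr:blowup}, applied to $\sigma^{2k}$, concludes the proof.
\end{proof}

\begin{lem}\label{lem:first}
There is a triple of weight $2(p+2)$ with $\lambda$ divisible by $p$.
\end{lem}

\begin{proof}
Let $\Psi$ be fibrewise multiplication by $e^{2\pi i\alpha(\theta)/p}$. Its track is given by $(t,w)=e^{2\pi i\alpha(\theta)}(\tau^p,\tau^{p+1})$, which is a loop of maps to the ruled surface $\nu^*W$. For weight $2$, this loop covers $f$ followed by a loop of rotations which is null-homotopic in $SO(3)$. So it is homotopic to a loop of sections of $f^*\nu^*W$. Since $\xi\cdot Z_0=p+2$, Principle~\ref{pr:sections} shows that for weight $2(p+2)$ there is a filling $J$ which factors through $\nu^*W\times I^2$.

The two lifts of $J$ lie in $\pi^{-1}(c)\times I^2$ and $\pi^{-1}(c')\times I^2$. These submanifolds meet transversally in two copies of $\PP^1\times I^2$. So $\lambda(J)$ is the sum, over the two copies, of the intersection numbers of the relative $2$-cycles which the two lifts cut out there.

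In each copy, one cycle is the intersection of $J$ with $\{t=0\}$, and the other is its intersection with $\{t=\infty\}$. Both have degree $p$ over $I^2$. Their boundaries lie in $0\times\partial I^2$ and in $\infty\times\partial I^2$, respectively. Relative to these circles, their classes are therefore
\[
p\,[0\times I^2]+a_0[\PP^1]\qquad\text{and}\qquad p\,[\infty\times I^2]+a_\infty[\PP^1]
\]
for some integers $a_0,a_\infty$. Their intersection number is $p(a_0+a_\infty)$.
\end{proof}

The correction comes from the Enriques surface. Let $\Phi$ be a pseudo-isotopy from $\id$ to $\id$ on a closed manifold $V$. Glue two copies of $V\times I^2$, by $\Phi$ over the side $I\times0$ and by the identity over the other sides, to get a closed manifold $V_\Phi$. A filling of the track $\Phi\circ(a\times\id)$ glues with $a\times\id$ to a map $\PP^1\times S^2\to V_\Phi$.

For $V=S$ and $a=\nu$, let $\sC\colon\PP^1\times S^2\to\tilde S_\Phi$ be the lift of this map which contains $c$. Let $x$ and $h$ be the point classes of $\PP^1$ and $S^2$. The class $g[\sC]\in H^2(\tilde S_\Phi,\ZZ)$ has degree $c'\cdot c=2$ on $c$. So there is an integer $\zeta$ with
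\begin{equation}\label{eq:zeta}
\sC^*(g[\sC])=2x+\zeta h .
\end{equation}

\begin{lem}\label{lem:Enriques}
There are a pseudo-isotopy $\Phi$ from $\id$ to $\id$ on $S$, and a filling $K$ of $\Phi\circ(\nu\times\id)$, for which $\zeta\ne0$. Juxtaposing $r$ copies multiplies $\zeta$ by $r$.
\end{lem}

\begin{proof}
\emph{Step 1: loops from cubic tensors.} Identify $\pi_2(S)\otimes\QQ$ with $\Lambda$. The Whitehead product gives a map $\Sym^2\Lambda\to\pi_3(S)\otimes\QQ$. For $y\in\Lambda$, let $\partial_y$ be the derivation of $\Sym^\bullet\Lambda$ with $\partial_yy'=y\cdot y'$. A $g$-invariant tensor $\Theta\in\Sym^3\Lambda$ defines an equivariant map
\[
\phi\colon\Lambda\to\pi_3(S)\otimes\QQ,\qquad\phi(y)=\partial_y\Theta .
\]
By transfer, $\phi$ is a class in $H^2(S;\pi_3(S))\otimes\QQ$, with local coefficients.

Choose a cell structure on $S$ whose base vertex lies on $C$. A cocycle representing a nonzero multiple of $\phi$ defines a homotopy from the inclusion of the $3$-skeleton to itself, stationary on the $1$-skeleton. The obstruction to extending it to $S$, after a change on the $3$-cells, lies in $H^4(S;\pi_4(S))$. It is additive in the homotopy.

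Rationally this obstruction is detected on $\tilde S$, again by transfer. Up to homotopy $\tilde S$ is a wedge of $2$-spheres with one $4$-cell, whose attaching map is rationally $\frac12\sum_i[y_i,y^i]$. By \cite{BB58}, the obstruction is rationally a multiple of $\sum_i[\phi(y_i),y^i]$. For a monomial $\Theta=a_1a_2a_3$ this sum is
\[
[[a_2,a_3],a_1]+[[a_3,a_1],a_2]+[[a_1,a_2],a_3],
\]
which is $0$ by the Jacobi identity. So the obstruction is torsion for every $\Theta$. Hence a nonzero multiple of $\phi$ is realized by a loop $H$ in $\Map(S,S)$ at the identity, stationary on the $1$-skeleton.

\emph{Step 2: the choice of $\Theta$.} Put $u=c-c'$, so that $gu=-u$, and take the invariant tensor
\[
\Theta=8u^2L-u^2F-32L^2F\in\Sym^3\Lambda .
\]
By \eqref{eq:numbers} we have $\partial_cu=-4$, $\partial_cF=0$ and $\partial_cL=1$. Therefore
\[
\partial_c\Theta=8(u-8L)(u+F)=16(u-8L)\,c .
\]
Replace $H$ by a multiple. Then the based loop $H\circ\nu$ has class $[z,c]\in\pi_3(S)$, where $z\in\pi_2(S)$ is a nonzero multiple of $u-8L$.

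The connecting map $\pi_2(S)\to\pi_3(S)$ of the evaluation fibration $\Map(\PP^1,S)\to S$ at $\nu$ is $\pm[\,\cdot\,,c]$, by \cite{Wh46}. So the free loop $H\circ\nu$ has a null-homotopy during which the base point sweeps out the class $\pm z$.

\emph{Step 3: surgery.} The loop $H$ defines a self-equivalence of $S\times I$ relative to the boundary. The smooth structure set of this $5$-manifold relative to its boundary is finite, by the surgery exact sequence \cite[\S10 and \S13A]{Wa99}. Indeed, $L_6(\ZZ[\ZZ/2])=\ZZ/2$, and there are only finitely many normal invariants because $H^3(S,\QQ)=0$. Juxtaposition makes the structure set a monoid, to which $\pi_1\Map(S,S)$ maps homomorphically. Also $\mathrm{Wh}(\ZZ/2)=0$. So, after passing to a further multiple, our self-equivalence is homotopic relative to the boundary to a diffeomorphism $\Phi$. The null-homotopy of Step 2 gives a filling $K$.

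\emph{Step 4: the value of $\zeta$.} Let $s\in H_2(\tilde S_\Phi,\QQ)$ be the class of $\sC(\mathrm{pt}\times S^2)$. By \eqref{eq:zeta}, the intersection product of $[\sC]$ and $g[\sC]$ is $2s+\zeta c$. This product is $g$-invariant, so
\[
2(s-gs)=-\zeta u .
\]
Up to homotopy, $S_\Phi$ is the space obtained by gluing with $H$ instead of $\Phi$. The double cover of this space contains $\tilde S^{(1)}\times S^2$, where $\tilde S^{(1)}$ is the $1$-skeleton, which is connected. So $s_0=[\mathrm{vertex}\times S^2]$ is $g$-invariant. By Step 2 we have $s=s_0\pm z$, and hence $\zeta u=\mp2(z-gz)$.

The map $\Lambda\to H_2(\tilde S_\Phi,\QQ)$ is injective, since $H_1(\tilde S)=0$. As $z-gz$ is a nonzero multiple of $u$, we get $\zeta\ne0$. The last assertion follows because $z$ is additive.
\end{proof}

Fix $\Phi$ and $K$ as in Lemma~\ref{lem:Enriques}. The integer $\zeta$ does not depend on $p$.

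\begin{lem}\label{lem:second}
There is a triple of weight $0$ with $\lambda=pb$, where $b\equiv\pm4\zeta\pmod p$.
\end{lem}

\begin{proof}
Since $H^2(S\times I,S\times\partial I)=H^1(S)=0$, the map $\Phi$ lifts to an automorphism of the line bundle $L\times I$ which is the identity near the ends. It therefore lifts to $W\times I$.

Apply this lift to $j\times\id$. The resulting track projects to $\Phi\circ(\nu f\times\id)$, which has the filling $K\circ(f\times\id)$. The obstruction to lifting this filling is a loop of sections of $f^*\nu^*W$. By Principle~\ref{pr:sections}, it vanishes after we juxtapose $p+2$ copies. Keep the notation $\Phi,K,\sC$ for the juxtaposition, so that $\zeta$ is replaced by $(p+2)\zeta$ in \eqref{eq:zeta}. We get a triple $(\Psi,0,J)$, where $\Psi^{-1}$ is the lift of $\Phi$ and $J$ covers $K\circ(f\times\id)$.

Closing up gives a $\PP^1$-bundle $\pi$ over $\tilde S_\Phi$, with vertical Euler class $\xi$. It also gives a map $\sZ$ from $\PP^1\times S^2$ to this bundle, covering $\sC\circ(f\times\id)$. The two lifts of $j\times\id$ are disjoint, so $\lambda(J)=\pm[\sZ]\cdot g[\sZ]$. The class $\xi^2$ comes from the base, and $\pi_*\xi=2$. Hence, rationally,
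\[
[\sZ]=\tfrac12\bigl(\xi\cdot\pi^*\pi_*[\sZ]+\pi^*\pi_*(\xi\cdot[\sZ])\bigr),\qquad\pi_*[\sZ]=p\,[\sC].
\]
Write $\sZ^*\xi=(p+2)x+qh$ with $q\in\ZZ$. Then
\begin{align*}
[\sZ]\cdot g[\sZ]&=\int_{\PP^1\times S^2}\sZ^*\bigl(\xi\cdot\pi^*\pi_*g[\sZ]\bigr)\\
&=p\int_{\PP^1\times S^2}\bigl((p+2)x+qh\bigr)\bigl(2px+(p+2)\zeta h\bigr)
=p\bigl((p+2)^2\zeta+2pq\bigr).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:homot}]
Let $p\ge5$ be a prime which does not divide $\zeta$. The triples of Lemmas~\ref{lem:first} and~\ref{lem:second} have $\lambda=pa$ and $\lambda=pb$, with $p\nmid b$. Juxtapose $|b|$ copies of the first with $|a|$ copies of the second, reversed if necessary. This gives a triple of weight $k=2(p+2)|b|$ with $\lambda=0$. By Lemma~\ref{lem:crit}, $\sigma^{48k}\in\Aut_\sharp(X)$. Since $p\nmid48k$, also $\sigma\in\Aut_\sharp(X)$.
\end{proof}

\section{Homotopically trivial automorphisms of surfaces, by Kodaira dimension}

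\begin{thm}\label{thm:surf}
Let $X$ be a smooth projective surface.
\begin{itemize}
\item[(i)] If $\kappa(X)\le0$, then $\Aut_\sharp(X)=\Aut_*(X)$.
\item[(ii)] If $\kappa(X)=1$, then $[\Aut_\sharp(X):\Aut_0(X)]\le3$, and this index is $1$ unless $\pi_1(X)$ is a finite cyclic group (possibly trivial).
\end{itemize}
\end{thm}

\subsection{Case $\kappa(X)\le0$}

Rational surfaces have $\Aut_*=\Aut_\QQ$, by \cite[Theorem 6.2]{CL21}. Surfaces with $\kappa=0$, and $\PP^1$-bundles over curves of genus at least $2$, have $\Aut_\sharp=\Aut_0$, by \cite[Theorems 7.6 and 7.2]{CL21}.

Let $X$ be any other surface with $\kappa\le0$. It is an iterated blow-up of a $\PP^1$-bundle $V\to B$, where $B$ has genus at least $1$. If $X\ne V$, we choose $V$ of even degree. This is possible because the first blow-up of $V$ has a second contraction, which changes the parity of the degree.

Let $\sigma\in\Aut_\sharp(X)$. Every component of the algebraic group $\Aut_\QQ(X)$ contains an element of finite order \cite[Lemme 5.11]{BS64}. So we may assume that $\sigma$ has finite order $m>1$. By Principle~\ref{pr:lift}, it descends to $V$. It acts on $B$ trivially or by a translation, and trivially if $X\neq V$.

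Choose a path of translations from $\id_B$ to the induced map, constant if that map is trivial. This makes $\sigma$ isotopic on $V$ to a smooth gauge transformation. It also makes the mapping torus $V_\sigma$ a $\PP^1$-bundle over $B\times S^1$. Write its Stiefel--Whitney class as
\[
w_2=d\,[\mathrm{pt}]+\delta\,\theta,\qquad\delta\in H^1(B,\ZZ/2),
\]
where $d$ is the degree of $V$ and $\theta$ generates $H^1(S^1)$. Since $\pi_1(PGL_2)=\ZZ/2$ and $\pi_2(PGL_2)=0$, the gauge transformation lies in the identity component if $\delta=0$.

Suppose that $d$ is odd. Then $X=V$ and $B$ is elliptic. Changing the path by a loop changes $\delta$ by the dual class of that loop. So we can arrange $\delta=0$, and $\sigma\in\Aut_*(X)$.

Suppose that $d$ is even. We claim that $\delta=0$. The map $X_\sigma\to V_\sigma$ has degree one, so it is injective on cohomology with any coefficients. Let $\hat\xi\in H^2(X_\sigma,\ZZ)$ be the vertical Euler class of $V_\sigma$, and let $\xi$ be its restriction to $X$. Then $\hat\xi^2=0$ and $\hat\xi\equiv w_2\pmod 2$.

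A homotopy from $\sigma$ to the identity gives a retraction $r\colon X_\sigma\to X$. We have $r^*\xi=\hat\xi+a\theta$ with $a\in H^1(B,\ZZ)$. Squaring gives $2\hat\xi a\theta=0$, whence $a=0$. As $\xi\equiv0\pmod2$, we get $w_2=0$. This proves the claim, and settles the case $X=V$.

Finally let $X\ne V$. The fixed locus of $\sigma$ on $V$ is an \'etale double cover of $B$. Suppose that it is connected; compare \cite{LZ24}, where this is an obstruction to extending $\sigma$ to a circle action. Then $\sigma$ is a half-turn on each fibre, and its axis is reversed along some loop of $B$. Such a loop of half-turns is nontrivial in $\pi_1(SO(3))$, contradicting $\delta=0$. So $\sigma$ fixes two disjoint sections, and lies in a group $\CC^*$ acting on $V$.

We finish with the degeneration used for rational surfaces in \cite[\S6]{CL21}. Let $\CC^*$ act on $V\times\CC$ by $t(v,s)=(tv,t^ms)$. The first centre of $X\to V$ is a $\sigma$-fixed point of the fibre over $1$. Its orbit is a section over $\CC^*$, which extends over $\CC$ by properness. Blow up this section, and repeat for the other centres.

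We get a smooth proper $\CC^*$-equivariant family over $\CC$ with fibre $X$ over $1$, on which $\sigma$ acts fibrewise. By the equivariant Ehresmann theorem, $X$ is $\sigma$-equivariantly diffeomorphic to the fibre over $0$. On that fibre all of $\CC^*$ acts. Hence $\sigma\in\Aut_*(X)$, which proves (i).

\subsection{Case $\kappa(X)=1$}

Let $V$ be the minimal model of $X$.

\emph{Suppose that $\chi(\mathcal O_V)=0$.} Then $V=(D\times E)/G$, where $D$ has genus at least $2$, $E$ is elliptic, and $G$ acts freely and diagonally \cite[Lemma 1.1]{CFGLS}. By Principle~\ref{pr:lift}, an element $\sigma\in\Aut_\sharp(X)$ induces an element of $\Aut_\ZZ(D\times E)$, that is, a translation of $E$.

If $X\ne V$, this translation has a fixed point, so $\sigma=\id$. If $X=V$, we recover a result of \cite{CFGLS} as follows. The lift of $\sigma$ to $\mathbb H\times\CC$ commutes with $\pi_1(V)$, so it has the form $(x,z)\mapsto(x,z+a)$. The maps $(x,z)\mapsto(x,z+\theta a)$, $\theta\in I$, then commute with $\pi_1(V)$ too. Hence $\sigma\in\Aut_0(X)$.

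\emph{Suppose that $\chi(\mathcal O_V)>0$.} Then $\pi_1(V)$ is the orbifold fundamental group of the base of the elliptic fibration \cite[Chapter II]{FM94}. If this orbifold is good, $V$ has a finite \'etale cover $V'$ without multiple fibres. Otherwise $\pi_1(V)$ is finite cyclic, and the universal cover $V'$ has at most two multiple fibres, with coprime multiplicities.

By Principle~\ref{pr:lift}, $|\Aut_\sharp(X)|$ is at most the order of the finite group $G=\Aut_\ZZ(V')$. It suffices to show that $|G|\le3$, and that $G$ is trivial if $V'$ has no multiple fibres. Put $\chi=\chi(\mathcal O_{V'})$.

The group $G$ consists of translations by torsion sections of the Jacobian fibration. For $p_g(V')>0$ this is proved in \cite[Theorem 1.1(i)]{CLS}. For $p_g(V')=0$, the group $G$ preserves every fibre by \cite[Theorem 1.4(i)]{CLS}. In that case the canonical bundle formula forces two multiple fibres, with coprime multiplicities $m_1,m_2$. An element of $G$ which is not a translation would fix pointwise a multisection of degree at most $4$. This is impossible, because $m_1m_2\ge6$ divides the degree of every multisection.

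By the height formula \cite{Sh90}, a nonzero torsion section $Q$ satisfies
\[
\sum_v\operatorname{contr}_v(Q)=2\chi .
\]
Here $\operatorname{contr}_v(Q)=0$ if $Q$ meets the identity component of the fibre over $v$. If $Q$ meets the component $k$ of a fibre $I_n$, with $0\le k<n$, then $\operatorname{contr}_v(Q)=k(n-k)/n$.

Let $Q\in G$. It preserves all fibre components of $V'$. Near a non-multiple fibre, $V'$ is isomorphic to its Jacobian, so the contribution there is $0$. Near a multiple fibre ${}_mI_n$, a base change of degree $m$ gives a fibre $I_{mn}$ covering $I_n$. The section $Q$ shifts its components by $mk$. Hence $mk\equiv0\pmod n$.

Let $G_l$ be a nontrivial Sylow $l$-subgroup of $G$. Only a fibre ${}_mI_n$ with $l\mid m$ can contribute for its elements. So there is such a fibre, and by coprimality exactly one. Every nonzero $Q\in G_l$ then satisfies $k(n-k)=2\chi n$. Therefore $G_l$ embeds in $\ZZ/n$ and has at most two nonzero elements. Either $G_l=\ZZ/2$ and $n=8\chi$, or $G_l=\ZZ/3$ and $n=9\chi$.

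The two cases cannot occur together, since they would require two fibres with total Euler number $17\chi>12\chi=\chi_{\rm top}(V')$. Thus $|G|\le3$, and $G$ is trivial without multiple fibres. This proves (ii). \qed

\subsection{Case $\kappa(X)=2$, and proof of the Main Theorem}

On surfaces of general type $|\Aut_\QQ(X)|$ is bounded \cite{Cai04}. Together with Theorem~\ref{thm:surf}, this bounds $[\Aut_\sharp:\Aut_*]$ on all projective surfaces. For $n\ge3$ and every large prime $p$, Theorem~\ref{thm:three} gives an $n$-fold on which this index is divisible by $p$.

The other three indices are unbounded on surfaces by \cite[Theorems 3.1, 4.1 and 5.1]{CL21}. Here we use that the surfaces of \cite[Theorem 4.1]{CL21} have $\kappa=1$, infinite fundamental group and trivial $\Aut_0$, so that $\Aut_\sharp$ is trivial by Theorem~\ref{thm:surf}(ii).

For $n\ge3$, multiply these surfaces by a product $Y$ of $n-2$ curves of genus $2$. The cohomology of $Y$ is torsion free, and $\Aut_0(Y)$ is trivial. So $\sigma\mapsto\sigma\times\id$ induces injections on $\Aut_\QQ/\Aut_\ZZ$, on $\Aut_\ZZ/\Aut_\sharp$ and on $\Aut_*/\Aut_0$. \qed

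\end{document}
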